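\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\bP{\mathbb P}
\def\fE{\mathbf E}
\def\fP{\mathbf P}
\def\cH{\mathcal H}
\def\cG{\mathcal G}
\def\cZ{\mathcal Z}
\def\mE{\mathscr E}
\def\bxi{\boldsymbol\xi}
\def\bfm{\boldsymbol m}
\def\1{\mathbf 1}
\def\e{\varepsilon}
\def\dd{\mathrm d}
\def\ii{\mathrm i}

\begin{document}

\title[Sharp well-posedness of a fractional stochastic heat equation]{On the sharp well-posedness of the fractional stochastic heat equation of the disordered pinning model}
\author{Claude}
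\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider mild Skorohod solutions of
\[
\partial_tu=-(-\Delta)^{\rho/2}u+\beta u\,\delta_0(x)\xi(t),\qquad u(0,\cdot)\equiv1,
\]
where $\rho\in(0,2]$ and $\xi$ is a fractional Gaussian noise with Hurst parameter $H\in(\frac12,1]$. An $L^1$-solution was known to exist for $\rho>\frac1{2H-1}$. We prove that it exists if and only if $\rho H>1$, which is the Weinrib--Halperin condition. On the critical line $\rho H=1$ there is no solution for any $\beta>0$.

We also find the logarithmic asymptotics of $\E[u;u>e^r]$, including the constant, and a necessary and sufficient condition for the existence of an $L^p$-solution for each $p>1$. Finally, whenever $\rho H>1$, the solution is the limit both of the mollified solutions and of the Wick-ordered partition functions of the pinning model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

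This paper is concerned with the fractional stochastic heat equation (SHE)
\begin{equation}\label{e:she}
\begin{cases}
\partial_tu(t,x)=-(-\Delta)^{\rho/2}u(t,x)+\beta u(t,x)\delta_0(x)\xi(t),\quad (t,x)\in(0,T]\times\R,\\
u(0,\cdot)\equiv1.
\end{cases}
\end{equation}
Here $\beta>0$, $\rho\in(0,2]$, and $\xi$ is a centered Gaussian noise with
\[
\E[\xi(t)\xi(s)]=k(t-s),\qquad k(s):=|s|^{2H-2},\qquad H\in(\tfrac12,1].
\]
Li, Song, Wei and Zhang \cite{LSWZ} studied \eqref{e:she} as a continuum version of the pinning model in a correlated environment, and solved it for $\rho>\frac1{2H-1}$. The Weinrib--Halperin prediction \cite{WH} suggests that the true threshold is $\rho=\frac1H$. We prove that it is, and we decide for every $p\ge1$ and all values of the parameters whether an $L^p$-solution exists.

Let $X$ be the symmetric $\rho$-stable process generated by $-(-\Delta)^{\rho/2}$, taken independent of $\xi$, and let $g(t,x)$ be its density. We use $\fP_x,\fE_x$ for $X$ started at $x$, $\bP,\E$ for the noise, and $\mathsf P,\mathsf E$ for the product.

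\subsection{Main results and literature review}

Let $\cH$ be the Hilbert space generated by the bounded measurable functions on $[0,T]$ under the inner product $\langle f,h\rangle=\iint f(r)h(s)k(r-s)\,\dd r\dd s$, and let $\xi(h)$ be the Wiener integral of $h$. For bounded $h$, the function
\[
\tilde h(s):=\int_0^Tk(s-r)h(r)\,\dd r
\]
is continuous. We fix an orthonormal basis $\{e_j\}$ of $\cH$ made of bounded functions, and put $\xi_j=\xi(e_j)$. When $H=1$ the basis has only one element.

\begin{definition}[Mild Skorohod solution]\label{def:sol}
A measurable random field $u$, adapted to $\xi$, is a \emph{solution} of \eqref{e:she} on $[0,T]$ if, for each $(t,x)\in[0,T]\times\R$,
\begin{equation}\label{e:abs}
\E|u(t,x)|+\int_0^tg(t-s,x)\,\E|u(s,0)|\,\dd s<\infty,
\end{equation}
and, for all $n$ and all bounded differentiable $f:\R^n\to\R$ with bounded gradient,
\begin{equation}\label{e:dual}
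\E\big[(u(t,x)-1)f(\xi_1,\dots,\xi_n)\big]
=\beta\sum_{j=1}^n\int_0^tg(t-s,x)\tilde e_j(s)\,\E\big[u(s,0)\partial_jf(\xi_1,\dots,\xi_n)\big]\dd s.
\end{equation}
It is an \emph{$L^p$-solution} if $u(t,x)\in L^p(\bP)$ for all $(t,x)\in[0,T]\times\R$.
\end{definition}

This is \cite[Definition 1.1]{LSWZ}, with the $L^1$-Skorohod integral of Quastel, Ram\'irez and Vir\'ag \cite{QRV} written out. In \eqref{e:abs} we have made explicit that the time integrals converge absolutely, as is implicit in the uniqueness proof of \cite{LSWZ}.

For $\rho H>1$, define
\begin{equation}\label{e:Lambda}
\Lambda_t:=\sup\Big\{\int_0^t\!\!\int_0^tf(r)f(s)k(r-s)\,\dd r\dd s:\ \|f\|_{L^\rho[0,t]}=1\Big\}=\Lambda_1t^{2H-2/\rho},
\end{equation}
which is finite by Young's inequality, and
\begin{equation}\label{e:theta}
\theta(t):=c_\rho\Big(\frac2{\beta^2\Lambda_t}\Big)^{\rho/2},\qquad c_\rho:=(\rho-1)^{\rho-1}\sin^\rho(\pi/\rho).
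\end{equation}
If $\rho=2$, then $c_\rho=1$ and $\Lambda_1$ is the largest eigenvalue of the kernel $|r-s|^{2H-2}$ on $L^2[0,1]$.

Our main theorem is the following classification.

\begin{theorem}\label{thm:main}
Let $\beta,T>0$, $\rho\in(0,2]$ and $H\in(\frac12,1]$.
\begin{enumerate}
\item If $\rho H>1$, then \eqref{e:she} has a unique $L^1$-solution on $[0,T]$, and $u(t,x)>0$ almost surely for each $(t,x)$.
\item If $\rho H\le1$, then \eqref{e:she} has no solution on $[0,T]$.
\item For $p>1$, an $L^p$-solution on $[0,T]$ exists if and only if
\[
\rho=2\qquad\text{and}\qquad(p-1)\beta^2\Lambda_1T^{2H-1}<2.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) are Propositions \ref{prop:exist} and \ref{prop:nonexist}. If $u(t,x)\in L^p$, then $\E[u(t,x);u(t,x)>e^r]\le Ce^{-(p-1)r}$, which Proposition \ref{prop:lower} rules out for $\rho<2$. For $\rho=2$ the inequality in (3) reads $p<1+\theta(T)$. It is sufficient by Proposition \ref{prop:upper}, since $\theta$ is decreasing, and necessary by Proposition \ref{prop:end}.
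\end{proof}

The next theorem measures how much more than $L^1$-integrable the solution is.

\begin{theorem}\label{thm:tail}
If $\rho H>1$, then for all $t\in(0,T]$ and $x\in\R$,
\[
\lim_{r\to\infty}r^{-\rho/2}\log\E\big[u(t,x);\,u(t,x)>e^r\big]=-\theta(t).
\]
In particular, $\E\big[u(t,x)\exp\{\lambda(\log_+u(t,x))^{\rho/2}\}\big]$ is finite for $\lambda<\theta(t)$ and infinite for $\lambda>\theta(t)$.
\end{theorem}

\begin{proof}
Combine Propositions \ref{prop:upper} and \ref{prop:lower}.
\end{proof}

In \cite[Theorems 1.2 and 1.4]{LSWZ}, part (1) of Theorem \ref{thm:main} is obtained for $\rho>\frac1{2H-1}$. That paper also proves uniqueness for $\rho>1$, excludes $L^p$-solutions with $p>1$ for $1<\rho<2$, and shows for $\rho=2$ that the $p$-th moment blows up at a finite time, which it does not identify. For the critical parabolic Anderson model, Chen, Deya, Ouyang and Tindel \cite{CDOT} found the exact blow-up time for $p\ge2$ and an upper bound for $1<p<2$. Part (3) is the counterpart of their result for \eqref{e:she}. It includes $1<p<2$ and the critical time itself.

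Let us describe the method. Following \cite{Sha,QRV,LSWZ}, we view $u(t,x)$ as the density of the noise shifted by the local time $L$ of $X$ at the origin. The construction in \cite{LSWZ} needs the self-energy $\iint k(r-s)\,\dd L_r\dd L_s$ to be finite, and this fails for $\rho\le\frac1{2H-1}$ \cite[Lemma 4.20]{LSWZ}. We keep the truncated moment method of \cite{QRV}, but estimate the mutual energy of two independent copies $L,L'$ scale by scale. An interval of length $\ell$ charged by both copies typically contributes $\ell^{2(H-1/\rho)}$. There are few such intervals, and few intervals of unusually large mass, so the sum over scales converges when $\rho H>1$.

The same estimate shows that the singular part of the covariance is negligible for large deviations. The regular part can then be handled by Minkowski's inequality, for any real $p>1$. When $\rho H\le1$, the intervals where $L$ grows fastest can be detected in the shifted noise, and so no density exists.

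We also answer the question in \cite[Remark 1.8]{LSWZ}. Put $\delta_\e=\frac1{2\e}\1_{(-\e,\e)}$. As recalled there, the solution of \eqref{e:she} with $\delta_\e$ in place of $\delta_0$ is
\[
u_\e(t,x)=\fE_x\exp\Big\{\beta\xi(f_\e)-\frac{\beta^2}2\|f_\e\|_\cH^2\Big\},\qquad f_\e(s)=\1_{[0,t]}(s)\,\delta_\e(X_{t-s}).
\]

\begin{theorem}\label{thm:moll}
If $\rho H>1$, then $u_\e(t,x)\to u(t,x)$ in $L^1(\bP)$ as $\e\to0$, for each $(t,x)$.
\end{theorem}

\begin{notations}
For $\rho>1$ we write $\alpha=1-\frac1\rho$. Thus $\frac1\alpha$ is the exponent conjugate to $\rho$, and $\rho H>1$ means $\alpha+H>1$. Primes denote independent copies. Once $(t,x)$ is fixed, we write $\fP$ for $\fP_x$ and $\|\cdot\|_q$ for the norm of $L^q[0,t]$. The constants $c,C>0$ may depend on $\rho,H,\beta,t$ and may change between lines.
\end{notations}

\subsection{The pinning model and the Weinrib--Halperin prediction}

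Let $\tau$ be a recurrent renewal process started at $0$, with $\fP(\tau_1=n)=\varphi(n)n^{-1-\alpha}$, where $\alpha\in(0,\frac12]$ and $\varphi>0$ is slowly varying. By Doney's renewal theorem \cite{Don},
\begin{equation}\label{e:doney}
q(n):=\fP(n\in\tau)\sim\frac{C_\alpha n^{\alpha-1}}{\varphi(n)},\qquad C_\alpha=\frac{\alpha\sin(\pi\alpha)}\pi .
\end{equation}
Let $\omega$ be an independent centered stationary Gaussian sequence with covariance $\gamma(n)\sim n^{2H-2}$, where $H\in(\frac12,1)$. The Wick-ordered partition function is
\[
\widehat Z_N^{\,b}=\fE\exp\Big\{b\sum_{n=1}^N\omega_n\1_{\{n\in\tau\}}-\frac{b^2}2\sum_{n,n'=1}^N\gamma(n-n')\1_{\{n,n'\in\tau\}}\Big\}.
\]

According to \cite{WH}, disorder should be relevant when $\alpha+H>1$. One expression of relevance is that $\widehat Z_N^{\,\beta_N}$ has a non-degenerate limit for a suitable sequence $\beta_N\to0$. This was proved in the $L^2$-regime in \cite{LSWZ0}, and for $\alpha+2H>2$ by Song, Wang and Wei \cite{SWW}. The region $\{\alpha+H>1,\ \alpha+2H\le2\}$ is stated as open in both \cite{LSWZ} and \cite{SWW}. The following theorem covers it.

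\begin{theorem}\label{thm:pin}
Suppose $\alpha\in(0,\frac12]$, $H\in(\frac12,1)$ and $\alpha+H>1$. Let $\hat\beta>0$ and $\beta_N=\hat\beta\varphi(N)N^{1-\alpha-H}$. Then $\widehat Z_N^{\,\beta_N}$ converges in distribution to $u(1,0)$, where $u$ solves \eqref{e:she} with $\rho=\frac1{1-\alpha}$ and $\beta=\hat\beta C_\alpha/g(1,0)$.
\end{theorem}

\subsection{Contributions and discussions}

\begin{enumerate}
\item The $L^1$-regime of \eqref{e:she} coincides with the predicted disorder-relevant regime. The line $\alpha+2H=2$, where the self-energy becomes infinite, plays no role in existence, positivity or the tail asymptotics of Theorem \ref{thm:tail}.
\item On the marginal line $\alpha+H=1$ the equation is scale invariant, so one might expect a solution for small $\beta$, as for Gaussian multiplicative chaos. Theorem \ref{thm:main}(2) shows that there is none.
\item Our non-existence result concerns the continuum equation. It does not establish disorder irrelevance for the discrete model at fixed temperature. We also do not treat $H\le\frac12$ or non-Gaussian disorder.
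\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:pre} reduces \eqref{e:she} to a problem about randomized shifts. Section \ref{sec:L1} treats existence and non-existence, and Section \ref{sec:Lp} treats integrability. Theorems \ref{thm:moll} and \ref{thm:pin} are proved in Section \ref{sec:conv}. Two large deviation lemmas are deferred to Appendix \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

In this section $\rho\in(1,2]$.

\subsection{Local time of the stable process}

The following facts are classical; see \cite[Chapters V and VIII]{Ber}. The density $g(s,\cdot)$ is positive, symmetric and unimodal. Hence
\begin{equation}\label{e:g}
g(s,x)\le g(s,0)=g(1,0)s^{\alpha-1},\qquad g(s,x)\le\frac1{2|x|}.
\end{equation}
The local time $L_t$ is the $L^2$-limit of $\int_0^t\delta_\e(X_s)\dd s$. It is a continuous additive functional carried by $\{X=0\}$, and $\fE_xL_t=\int_0^tg(s,x)\dd s$.

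Let $\sigma_a=\inf\{s:L_s>a\}$. Then $\sigma_0$ is the hitting time of $0$. It is finite almost surely, and $\fP_x(\sigma_0\le s)>0$ for all $s>0$. The process $\sigma-\sigma_0$ is independent of $\sigma_0$ and is a subordinator with Laplace exponent
\[
\Big(\int_0^\infty e^{-\lambda s}g(s,0)\dd s\Big)^{-1}=b\lambda^\alpha,\qquad b=\rho\sin(\pi/\rho).
\]
De Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT} gives $\log\fP_0(\sigma_1\le s)\sim-\rho^{-1}\alpha^{\rho-1}b^\rho s^{1-\rho}$ as $s\to0$. The constant here equals $c_\rho$. By scaling, for each $s>0$,
\begin{equation}\label{e:Ltail}
\log\fP_0(L_s>y)=\log\fP_0(\sigma_y\le s)\sim-c_\rho y^\rho s^{1-\rho},\qquad y\to\infty.
\end{equation}

Let $(\cG_s)$ be the filtration of $X$. By the strong Markov property at the first zero after $s$, the conditional law of $\ell^{-\alpha}(L_{s+\ell}-L_s)$ given $\cG_s$ is stochastically dominated by the $\fP_0$-law of $L_1$. Therefore, for all $x$, $s\ge0$ and $\ell>0$,
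\begin{equation}\label{e:Lexp}
\fE_x\Big[\exp\Big\{c\Big(\frac{L_{s+\ell}-L_s}{\ell^\alpha}\Big)^\rho\Big\}\,\Big|\,\cG_s\Big]\le\fE_0e^{cL_1^\rho}<\infty,\qquad0<c<c_\rho.
\end{equation}

\subsection{Randomized shifts and partition functions}

Fix $(t,x)$. Let $\nu$ be the image of $\dd L$ on $[0,t]$ under $s\mapsto t-s$, and set $\langle h,\nu\rangle=\int\tilde h\,\dd\nu$ for bounded $h$. Put $m_j=\beta\langle e_j,\nu\rangle$, $\bfm=(m_j)$ and $\bxi=(\xi_j)$. The martingale used in \cite{LSWZ},
\[
Z_n(t,x)=\fE_x\exp\Big\{\sum_{j\le n}\Big(m_j\xi_j-\frac12m_j^2\Big)\Big\},
\]
is the density of the law of $(\xi_j+m_j)_{j\le n}$ with respect to that of $(\xi_j)_{j\le n}$.

\begin{definition}[Restricted partition function]
Let $A$ be an event for $X$. We denote by $Z[A]$ an integrable function of the noise, if there is one, such that for all bounded $h$,
\begin{equation}\label{e:pf}
\E\big[Z[A]e^{\ii\xi(h)}\big]=e^{-\|h\|_\cH^2/2}\,\fE_x\big[\1_Ae^{\ii\beta\langle h,\nu\rangle}\big].
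\end{equation}
When $A$ is the whole space we write $Z(t,x)$.
\end{definition}

By uniqueness of Fourier transforms, \eqref{e:pf} implies
\begin{equation}\label{e:shift}
\E\big[Z[A]\,f\big((\xi(h_i))_{i\le n}\big)\big]=\mathsf E\big[\1_A\,f\big((\xi(h_i)+\beta\langle h_i,\nu\rangle)_{i\le n}\big)\big]
\end{equation}
for bounded $h_i$ and bounded measurable $f$. Thus $Z[A]$ is unique and nonnegative, has mean $\fP_x(A)$, and is additive and increasing in $A$. By monotone convergence, \eqref{e:shift} also holds for all $f\ge0$.

The next statement is essentially \cite[Propositions 4.5, 4.6 and 4.8]{LSWZ}. We include a short proof.

\begin{proposition}\label{prop:equiv}
\begin{enumerate}
\item Any solution satisfies $\E[u(t,x)\mid\xi_1,\dots,\xi_n]=Z_n(t,x)$. In particular, there is at most one solution.
\item If $Z(t,x)$ exists for all $(t,x)\in[0,T]\times\R$ and is adapted, then a version of it is a solution.
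\end{enumerate}
\end{proposition}

\begin{proof}
Let $h=\sum_{j\le n}\lambda_je_j$ and $w(t,x)=\fE_xe^{\ii\beta\langle h,\nu\rangle}$. The chain rule gives
\[
e^{\ii\beta\langle h,\nu\rangle}=1+\ii\beta\int_0^t\tilde h(t-s)\exp\Big\{\ii\beta\int_s^t\tilde h(t-r)\dd L_r\Big\}\dd L_s .
\]
Substituting $s=\sigma_a$ and using the strong Markov property at $\sigma_a$, we obtain
\begin{equation}\label{e:volterra}
w(t,x)=1+\ii\beta\int_0^tg(t-s,x)\tilde h(s)w(s,0)\,\dd s.
\end{equation}

(1) By \eqref{e:dual} with $f(y)=e^{\ii\lambda\cdot y}$, the function $v(t,x)=e^{\|h\|_\cH^2/2}\E[u(t,x)e^{\ii\xi(h)}]$ also solves \eqref{e:volterra}. The difference $D=|v-w|(\cdot,0)$ is integrable by \eqref{e:abs}, and $D(t)\le C\int_0^t(t-s)^{\alpha-1}D(s)\dd s$. Hence
\[
\int_0^Te^{-zt}D(t)\dd t\le Cz^{-\alpha}\int_0^Te^{-zt}D(t)\dd t\qquad\text{for all }z>0.
\]
So $D=0$ almost everywhere, and then $v=w$ everywhere by \eqref{e:volterra}. Since $\lambda$ is arbitrary, this identifies the conditional expectation.

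(2) By \eqref{e:shift}, $Z_n=\E[Z\mid\xi_1,\dots,\xi_n]$, so $u=\limsup_nZ_n$ is a measurable version of $Z$. Condition \eqref{e:abs} holds because $\E|u|=1$. Equation \eqref{e:volterra} is \eqref{e:dual} for $f(y)=e^{\ii\lambda\cdot y}$, and Fourier inversion extends it to $f\in C_c^\infty(\R^n)$. For general $f$, mollification and cut-off give functions in $C_c^\infty$ that converge to $f$, together with their gradients, boundedly and almost everywhere. Dominated convergence finishes the proof.
\end{proof}

\subsection{Splitting and averaging the covariance}

For a kernel $\kappa$ and finite measures $\mu,\mu'$ on $[0,t]$, write $\kappa[\mu,\mu']=\iint\kappa\,\dd\mu\dd\mu'$. A kernel of one variable is evaluated at $r-s$, and a measure with a density is identified with that density. Define the mutual energy and its short-range part by
\[
\mE(\mu,\mu')=k[\mu,\mu'],\qquad\mE_\delta(\mu,\mu')=\iint_{|r-s|\le\delta}k(r-s)\,\mu(\dd r)\mu'(\dd s).
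\]

For $H<1$ and $\delta>0$, let
\[
k_\delta(s)=(2-2H)(3-2H)\int_\delta^\infty(v-|s|)_+\,v^{2H-4}\,\dd v .
\]
The same formula with $\delta=0$ gives $k$. For $H=1$, let $k_\delta=k=1$. Since $s\mapsto(v-|s|)_+$ is positive definite, both $k_\delta$ and $k-k_\delta$ are nonnegative and positive semidefinite. Moreover, $k_\delta$ is strictly positive and Lipschitz, and $k_\delta(s)=k(s)$ for $|s|\ge\delta$.

Let $\mathcal D_n$ be the partition of $[0,t]$ into intervals of length $\ell_n=2^{-n}t$. Let $\Pi_n\mu$ be the step function equal to $\mu(I)/\ell_n$ on each $I\in\mathcal D_n$. If $s\in I\in\mathcal D_n$, the average of $k(r-\cdot)$ over $I$ is at most $Ck(r-s)$. Indeed, if $|r-s|\ge2\ell_n$, then all points of $I$ are at distance at least $|r-s|/2$ from $r$. Otherwise we use that the average is at most $C\ell_n^{2H-2}$. Applying this once or twice, we get
\begin{equation}\label{e:avg}
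\mE_\delta(\mu,\Pi_n\mu')+\mE_\delta(\Pi_n\mu,\Pi_n\mu')\le C\,\mE_{\delta+2\ell_n}(\mu,\mu'),
\end{equation}
where $C$ depends only on $H$.

\section{On \texorpdfstring{$L^1$}{L1}-Skorohod solutions}\label{sec:L1}

From now on $t\in(0,T]$ and $x\in\R$ are fixed unless stated otherwise.

\subsection{Mutual energy at small scales}

The following estimate replaces the bound of the mutual energy by the self-energies that is used in \cite{LSWZ,SWW}.

\begin{proposition}\label{prop:energy}
Suppose $\rho H>1$. There are random variables $W=W(X)\ge cL_t^\rho$ and $U=U(X,X')\ge0$, with $\fE e^W<\infty$ and $\fE^{\otimes2}e^U\le2$, such that for all $\delta>0$,
\[
\mE_\delta(\nu,\nu')\le C\delta^{H-1/\rho}\big(W^{2/\rho}+(W')^{2/\rho}+U\big).
\]
\end{proposition}

\begin{proof}
Time reversal does not change $\mE_\delta$, so we work with $\dd L$ and $\dd L'$. Fix $j\ge0$, write $\ell=\ell_j$, and set $Y_i=\ell^{-\alpha}(L_{i\ell}-L_{(i-1)\ell})$ for $i\ge1$.

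\emph{Step 1: intervals of large mass.} Let $a=c_\rho/3$ and $R_j=(j/a)^{1/\rho}$, and put
\[
W_j=a\sum_{i\le2^j}Y_i^\rho\1_{\{Y_i>R_j\}}.
\]
We have $\exp(ay^\rho\1_{\{y>R_j\}})\le1+e^{-j}e^{2ay^\rho}$ for $y\ge0$. Successive conditioning and \eqref{e:Lexp} therefore give
\begin{equation}\label{e:Wj}
\fE e^{W_j}\le(1+Ce^{-j})^{2^j}\le e^C.
\end{equation}

\emph{Step 2: intervals charged by both copies.} For $i\ge2$ and any starting point $y$, the strong Markov property at the first zero after $(i-1)\ell$ and \eqref{e:g} give
\[
\fP_y(Y_i>0)\,\fE_0L_\ell\le\fE_y\big[L_{(i+1)\ell}-L_{(i-1)\ell}\big]\le C\ell^\alpha i^{-1/\rho}.
\]
Since $\fE_0L_\ell=c\ell^\alpha$, there is $C_1\ge1$ with $\sup_y\fP_y(Y_i>0)\le C_1i^{-1/\rho}$ for all $i\ge1$.

Fix $d\in\{0,1\}$ and let $\chi_i=\1\{Y_i>0,\,Y'_{i+d}>0\}$. By the Markov property and $2/\rho\ge1$, for $0=i_0<i_1<\dots<i_n$,
\[
\fE^{\otimes2}[\chi_{i_1}\cdots\chi_{i_n}]\le\prod_{l=1}^n\frac{C_1^2}{i_l-i_{l-1}}.
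\]
Take $z_j=(2C_1^2(j+1))^{-1}$. As $e^{z_j/2}\le1+z_j$ and $\sum_{i\le2^j}1/i\le j+1$,
\[
\fE^{\otimes2}\exp\Big\{\frac{z_j}2\sum_{i\le2^j}\chi_i\Big\}\le\fE^{\otimes2}\prod_{i\le2^j}(1+z_j\chi_i)\le\sum_{n\ge0}\big(z_jC_1^2(j+1)\big)^n=2.
\]
Let $N_j$ be the number of pairs $i,i'\le2^j$ with $|i-i'|\le1$ and $Y_iY'_{i'}>0$. It is bounded by three sums of this form, in one of which the two copies are exchanged. By H\"older's inequality, $U_j:=z_jN_j/6$ satisfies
\begin{equation}\label{e:Uj}
\fE^{\otimes2}e^{U_j}\le2.
\end{equation}

\emph{Step 3: summing the scales.} Let $w_j=\frac1{(j+1)(j+2)}$, so that $\sum_{j\ge0}w_j=1$. Define
\[
W=\sum_{j\ge0}w_jW_j,\qquad U=\sum_{j\ge0}w_jU_j.
\]
Their exponential moments are bounded as claimed by \eqref{e:Wj}, \eqref{e:Uj} and convexity. Also $W\ge W_0/2=cL_t^\rho$, because $R_0=0$.

For $y,y',R\ge0$ we have
\[
yy'\le R^2\1_{\{yy'>0\}}+y^2\1_{\{y>R\}}+(y')^2\1_{\{y'>R\}}.
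\]
Since $\rho\le2$, we also have $\sum_iy_i^2\le(\sum_iy_i^\rho)^{2/\rho}$ for $y_i\ge0$. It follows that
\begin{align*}
S_j:=\sum_{\substack{i,i'\le2^j\\|i-i'|\le1}}Y_iY'_{i'}
&\le R_j^2N_j+3(W_j/a)^{2/\rho}+3(W'_j/a)^{2/\rho}\\
&\le C(j+1)^5\big(U+W^{2/\rho}+(W')^{2/\rho}\big).
\end{align*}
The measure $\dd L\otimes\dd L'$ does not charge the diagonal. Two points with $\ell_{j+1}<|r-s|\le\ell_j$ lie in equal or adjacent intervals of $\mathcal D_j$. Consequently
\[
\mE_\delta(\nu,\nu')\le2\sum_{j:\,\ell_j<2\delta}\ell_j^{\,2H-2+2\alpha}S_j
\le2(2\delta)^{H-1/\rho}\sum_{j\ge0}\ell_j^{\,H-1/\rho}S_j,
\]
where we used $2H-2+2\alpha=2(H-1/\rho)$. The series $\sum_j\ell_j^{H-1/\rho}(j+1)^5$ converges, which proves the result.
\end{proof}

\subsection{Existence for \texorpdfstring{$\rho H>1$}{rho H>1}}

The regular part of the covariance gives the finite self-energy
\begin{equation}\label{e:Q}
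Q_\delta:=\frac{\beta^2}2k_\delta[\nu,\nu].
\end{equation}
The next estimate yields existence here and the sharp upper bounds in Section \ref{sec:Lp}.

\begin{proposition}\label{prop:moment}
Suppose $\rho H>1$. For all $p>1$ and $\eta>0$ there is $\delta>0$ with the following property. If $W$ is bounded on the event $A$, then $Z[A]$ exists, depends only on the noise on $[0,t]$, and satisfies
\begin{equation}\label{e:moment}
\|Z[A]\|_{L^p(\bP)}\le2\,\big\|\1_A\exp\{(p-1)Q_\delta+\eta W^{2/\rho}\}\big\|_{L^{1+\eta}(\fP)}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\nu_n=\Pi_n\nu$ and
\begin{equation}\label{e:Zdyadic}
Z^{(n)}[A]=\fE\Big[\1_A\exp\Big\{\beta\xi(\nu_n)-\frac{\beta^2}2k[\nu_n,\nu_n]\Big\}\Big].
\end{equation}
This is a function of the Gaussian vector $(\xi(\1_I))_{I\in\mathcal D_n}$. To compute its norm, we may realize that vector as a sum of two independent Gaussian vectors with covariances given by $k_\delta$ and $k-k_\delta$. The exponential in \eqref{e:Zdyadic} then factors as $M^\flat M^\sharp$, where $M^\flat$ and $M^\sharp$ are the corresponding mean-one exponentials.

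For a fixed path, the $L^p$-norm of $M^\flat$ is
\[
G_n=\exp\Big\{\frac{(p-1)\beta^2}2k_\delta[\nu_n,\nu_n]\Big\}.
\]
Let $d=\lceil p\rceil$. We apply Minkowski's inequality in the first Gaussian vector, and bound the $L^p$-norm in the second by the $L^d$-norm. With superscripts labelling independent copies of $X$, this gives
\begin{align}
\|Z^{(n)}[A]\|_{L^p(\bP)}^d&\le\E\big[\big(\fE[\1_AG_nM^\sharp]\big)^d\big]\notag\\
&=\fE^{\otimes d}\Big[\prod_{i=1}^d(\1_AG_n)^{(i)}\exp\Big\{\beta^2\sum_{i<j}(k-k_\delta)[\nu_n^{(i)},\nu_n^{(j)}]\Big\}\Big].\label{e:replica}
\end{align}
Suppose $2\ell_n\le\delta$. By \eqref{e:avg} and Proposition \ref{prop:energy}, the last exponent is at most
\[
\e(d-1)\sum_i(W^{(i)})^{2/\rho}+\e\sum_{i<j}U(X^{(i)},X^{(j)}),\qquad\e=C\delta^{H-1/\rho}.
\]
Choose $\delta$ so that $\e d^2\le\eta/(1+\eta)$. Then $\e(d-1)\le\eta$, and by convexity
\[
\fE^{\otimes d}\exp\Big\{\frac{1+\eta}\eta\,\e\sum_{i<j}U(X^{(i)},X^{(j)})\Big\}\le\fE^{\otimes2}e^U\le2.
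\]
H\"older's inequality in \eqref{e:replica}, with exponents $1+\eta$ and $(1+\eta)/\eta$, now yields
\[
\|Z^{(n)}[A]\|_{L^p(\bP)}\le2\,\big\|\1_AG_n\exp\{\eta W^{2/\rho}\}\big\|_{L^{1+\eta}(\fP)}.
\]

On $A$ the mass $L_t$ is bounded, so $G_n\to e^{(p-1)Q_\delta}$ boundedly there. Hence a subsequence of $Z^{(n)}[A]$ converges weakly in $L^p(\bP)$. The limit obeys the bound \eqref{e:moment} and depends only on the noise on $[0,t]$. Finally, a Gaussian computation shows that $Z^{(n)}[A]$ satisfies \eqref{e:pf} with $\nu_n$ in place of $\nu$. As $\tilde h$ is continuous, $\langle h,\nu_n\rangle\to\langle h,\nu\rangle$, and the limit satisfies \eqref{e:pf}.
\end{proof}

\begin{proposition}\label{prop:exist}
If $\rho H>1$, then $Z(t,x)$ exists for all $(t,x)$ and is almost surely positive, and $u=Z$ is the unique solution of \eqref{e:she}.
\end{proposition}

\begin{proof}
The variables $Z[\{W\le K\}]$ increase with $K$ and have means $\fP(W\le K)\uparrow1$. They converge in $L^1$, and the limit is $Z(t,x)$ by \eqref{e:pf}. Proposition \ref{prop:equiv} gives existence and uniqueness.

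As in \cite[Section 5]{LSWZ}, positivity comes from a $0$--$1$ law. Write $Z(t,x)=z(\bxi)$ and $B=\{z=0\}$. By \eqref{e:shift}, $z$ is the density of the law of $\bxi+\bfm$ with respect to that of $\bxi$, so $\mathsf P(\bxi+\bfm\in B)=0$. If $v$ is a finitely supported sequence, the laws of $\bxi+v$ and $\bxi$ are equivalent. Hence $\mathsf P(\bxi+\bfm\in B-v)=0$, which means that $B-v\subset B$ up to a null set. Using also $-v$, we get $B-v=B$ up to a null set. By Fubini's theorem, $\{\bxi\in B\}$ is then independent of $(\xi_1,\dots,\xi_n)$ for every $n$, so it has probability $0$ or $1$. Since $\E Z(t,x)=1$, the probability is $0$.
\end{proof}

\subsection{Non-existence for \texorpdfstring{$\rho H\le1$}{rho H<=1}}

The largest increments of $L$ over intervals of length $\ell$ have order $\ell^\alpha(\log\frac1\ell)^{1/\rho}$, by a result of Hawkes \cite{Haw}. The largest normalized increments of the noise have order $(\log\frac1\ell)^{1/2}$. Since $\frac1\rho>\frac12$, the usual scan test of signal detection finds the shift even on the critical line. We prove directly the weak form of Hawkes' estimate that is needed.

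\begin{proposition}\label{prop:nonexist}
If $\rho H\le1$, then \eqref{e:she} has no solution. If in addition $\rho>1$, then for all $t\in(0,T]$ and $x\ne0$,
\begin{equation}\label{e:collapse}
\lim_{n\to\infty}Z_n(t,x)=\fP_x(L_t=0)<1\qquad\bP\text{-a.s.}
\end{equation}
\end{proposition}

\begin{proof}
Taking $f=1$ in \eqref{e:dual} shows that a solution has mean one. If $\rho\le1$, this contradicts \eqref{e:abs} at $x=0$, because $g(s,0)=g(1,0)s^{-1/\rho}$ is not integrable at zero.

Now let $1<\rho\le1/H$, so that $\rho<2$. It suffices to prove \eqref{e:collapse}. Indeed, if a solution existed, Proposition \ref{prop:equiv}(1) would make the mean-one martingale $Z_n(t,x)$ uniformly integrable.

For $I\in\mathcal D_j$ let $h_I=\1_I/\|\1_I\|_\cH$. Each $\xi(h_I)$ is standard Gaussian. By a union bound and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{e:scan}
\max_{I\in\mathcal D_j}|\xi(h_I)|\le2\sqrt j\qquad\text{for all large }j.
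\end{equation}

Fix $K,b>0$ and put $a_j=K\sqrt j\,\ell_j^\alpha$. The increments $\sigma_{ia_j}-\sigma_{(i-1)a_j}$, $1\le i\le b/a_j$, are independent. By scaling and \eqref{e:Ltail}, each is at most $\ell_j$ with probability
\[
\fP_0(L_1>K\sqrt j)=\exp\{-O(j^{\rho/2})\}=e^{-o(j)}.
\]
Their number grows exponentially in $j$. By Borel--Cantelli, almost surely one of them is at most $\ell_j$ for every large $j$. On $\{L_t>b\}$ this gives an interval $I\in\mathcal D_j$ with $\nu(I)\ge a_j/2$. Since $\|\1_I\|_\cH=C\ell_j^H$, we have $\tilde h_I\ge c\ell_j^{H-1}$ on $I$. So, once $\ell_j\le1$,
\[
\beta\langle h_I,\nu\rangle\ge cK\sqrt j\;\ell_j^{\,H-1/\rho}\ge cK\sqrt j,
\]
with $c$ independent of $K$. Choose $K$ with $cK>4$, and let $b\downarrow0$. We conclude that almost surely on $\{L_t>0\}$, the shifted family $\xi(h_I)+\beta\langle h_I,\nu\rangle$ violates \eqref{e:scan}.

It remains to express this in the coordinates $\xi_j$. For $x\ne0$ and bounded $h$, \eqref{e:g} gives
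\[
\fE_x|\langle h,\nu\rangle|\le\frac1{2|x|}\int_0^T|\tilde h|\,\dd s=\frac{\langle h,\operatorname{sgn}\tilde h\rangle}{2|x|}\le\frac{\|1\|_\cH}{2|x|}\|h\|_\cH.
\]
Choose finite linear combinations $h_{I,n}$ of the $e_j$ with $\|h_{I,n}-h_I\|_\cH\le2^{-n}$. Then the Borel function $\Phi_I(y)=\limsup_n\sum_j\langle h_{I,n},e_j\rangle y_j$ satisfies, almost surely,
\[
\Phi_I(\bxi)=\xi(h_I),\qquad\Phi_I(\bxi+\bfm)=\xi(h_I)+\beta\langle h_I,\nu\rangle.
\]
Hence the measure $\mathsf P(\bxi+\bfm\in\cdot\,,\,L_t>0)$ is singular to the law of $\bxi$. On $\{L_t=0\}$ we have $\bfm=0$. So the absolutely continuous part of the law of $\bxi+\bfm$ has the constant density $\fP_x(L_t=0)$. A martingale of densities converges almost surely to the density of the absolutely continuous part \cite[Theorem 4.3.5]{Dur}, and \eqref{e:collapse} follows.
\end{proof}

\section{On \texorpdfstring{$L^p$}{Lp}-solutions and the tail of the solution}\label{sec:Lp}

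In this section $\rho H>1$. We write $u=u(t,x)$ and $\theta=\theta(t)$.

\subsection{Upper bounds}

\begin{proposition}\label{prop:upper}
We have $\limsup_{r\to\infty}r^{-\rho/2}\log\E[u;u>e^r]\le-\theta$. If $\rho=2$, then $u\in L^p(\bP)$ for all $p<1+\theta$.
\end{proposition}

\begin{proof}
First let $\rho=2$ and $1<p<1+\theta$. Choose $\eta>0$ so small that
\[
\zeta:=\eta(1+\eta)<1\qquad\text{and}\qquad\lambda:=\frac{(1+\eta)(p-1)}{1-\zeta}<\theta,
\]
and take $\delta$ from Proposition \ref{prop:moment}. Apply \eqref{e:moment} to $A=\{W\le K\}$, let $K\to\infty$, and use H\"older's inequality:
\[
\big(\tfrac12\|u\|_{L^p(\bP)}\big)^{1+\eta}\le\big(\fE e^{\lambda Q_\delta}\big)^{1-\zeta}\big(\fE e^W\big)^\zeta .
\]
This is finite by Lemma \ref{lem:Q}. The tail bound follows from $\E[u;u>e^r]\le e^{-(p-1)r}\E u^p$.

Now let $\rho<2$. Fix $\e\in(0,1)$, put $p=1+\e$, and choose $\eta>0$ with $\eta\theta^{2/\rho}<\e^3/(1+\e)$. Take $\delta$ from Proposition \ref{prop:moment}, and let
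\[
A=\{Q_\delta\le(1-\e)r,\ W\le\theta r^{\rho/2}\}.
\]
We have $u=Z[A]+Z[A^c]$ and $\bP(u>e^r)\le e^{-r}$. By H\"older's inequality and \eqref{e:moment},
\begin{align*}
\E[u;u>e^r]&\le\fP(A^c)+\|Z[A]\|_{L^p(\bP)}\,e^{-r\e/(1+\e)}\\
&\le\fP(A^c)+2\exp\Big\{r\Big(\eta\theta^{2/\rho}-\frac{\e^3}{1+\e}\Big)\Big\}.
\end{align*}
The second term decays exponentially in $r$, so it is negligible on the scale $r^{\rho/2}$. By Lemma \ref{lem:Q} and $\fE e^W<\infty$,
\[
\limsup_{r\to\infty}r^{-\rho/2}\log\fP(A^c)\le-\theta(1-\e)^{\rho/2}.
\]
Letting $\e\to0$ completes the proof.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
We have $\liminf_{r\to\infty}r^{-\rho/2}\log\E[u;u>e^r]\ge-\theta$.
\end{proposition}

\begin{proof}
Let $f\ge0$ be bounded and supported in $[0,t]$, with $\|f\|_\rho=1$. Put $h=f/\|f\|_\cH$. Then $\tilde h$ is continuous and strictly positive, and $\|\tilde h\|_{1/\alpha}\ge\int\tilde hf=\|f\|_\cH$. By Lemma \ref{lem:ld}, the variable $Y=\beta\langle h,\nu\rangle$ satisfies
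\[
\log\fP(Y>y)\sim-\vartheta\Big(\frac{y^2}2\Big)^{\rho/2},\qquad\text{where}\quad
0<\vartheta\le c_\rho\Big(\frac2{\beta^2\|f\|_\cH^2}\Big)^{\rho/2}.
\]
The infimum of the last expression over such $f$ is $\theta$. So it suffices to prove the bound with $\vartheta$ in place of $\theta$.

The variable $G=\xi(h)$ is standard Gaussian and independent of $Y$. By \eqref{e:shift}, for $y>0$,
\begin{equation}\label{e:test}
\E[u;u>e^r]\ge\E[u;G>y]-e^r\bP(G>y)\ge\mathsf P(G+Y>y)-e^{r-y^2/2}.
\end{equation}
Fix $\e>0$. If $\rho<2$, take $y^2=2(1+\e)r$. Then
\[
\mathsf P(G+Y>y)\ge\tfrac12\fP(Y>y)=\exp\big\{-(\vartheta+o(1))((1+\e)r)^{\rho/2}\big\},
\]
while the subtracted term in \eqref{e:test} is $e^{-\e r}$. If $\rho=2$, take $y^2=2(1+\e)(1+\vartheta)r$. Then
\[
\mathsf P(G+Y>y)\ge\bP\Big(G>\frac{\vartheta y}{1+\vartheta}\Big)\,\fP\Big(Y>\frac y{1+\vartheta}\Big)=e^{-(1+\e)\vartheta r+o(r)},
\]
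while the subtracted term is $e^{-(1+\e)\vartheta r-\e r}$. In both cases it is negligible, and we let $\e\to0$.
\end{proof}

\subsection{The critical moment for \texorpdfstring{$\rho=2$}{rho=2}}

Here we test the solution against exponentials of the noise, a device that is used in \cite{CDOT} beyond the critical time.

\begin{proposition}\label{prop:end}
If $\rho=2$ and $p=1+\theta(t)$, then $u(t,0)\notin L^p(\bP)$.
\end{proposition}

\begin{proof}
The kernel $k$ defines a compact positive operator on $L^2[0,t]$. So the supremum in \eqref{e:Lambda} is attained, and each maximizer $\psi$ is an eigenfunction with eigenvalue $\Lambda_t$. By the Riesz rearrangement inequality \cite[Theorem 3.7]{LL}, we may take $\psi$ to be a nonnegative, nonincreasing function of $|s-t/2|$. Iterating Young's inequality in the eigenvalue equation shows that $\psi$ is bounded. Thus $\psi=\tilde\psi/\Lambda_t$ is continuous on $[0,t]$, its minimum $\psi_*$ is positive, and its total variation $V$ is finite.

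Let $B$ be a standard Brownian motion with running maximum $S$, and let $D=S-B\ge0$. We claim that
\begin{equation}\label{e:endclaim}
\fE\exp\Big\{z\int_0^t\psi\,\dd S\Big\}\ge e^{-V/(2\psi_*)}e^{z^2/2}\qquad\text{for all }z>0.
\end{equation}
Since $\|\psi\|_2=1$, Girsanov's theorem shows that the left side equals $e^{z^2/2}\fE^z\exp\{z\int_0^t\psi\,\dd D\}$, where $B$ has drift $z\psi\ge z\psi_*$ under $\fP^z$. By time reversal, $D_s$ is then stochastically dominated by the all-time maximum of a Brownian motion with drift $-z\psi_*$. Hence $\fE^zD_s\le(2z\psi_*)^{-1}$. Integration by parts gives $\int_0^t\psi\,\dd D\ge-\int_0^tD\,|\dd\psi|$, and Jensen's inequality proves \eqref{e:endclaim}.

By L\'evy's theorem, $\sqrt2L$ under $\fP_0$ has the law of $S$. Let $h=\psi/\sqrt{\Lambda_t}$, which is a unit vector of $\cH$. Then $\beta\langle h,\nu\rangle$ has the law of $\theta^{-1/2}\int_0^t\psi\,\dd S$. The exponent conjugate to $p$ is $p^*=1+1/\theta$. Put
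\[
F_\lambda=\exp\{\lambda\xi(h)-p^*\lambda^2/2\}.
\]
By \eqref{e:shift} and \eqref{e:endclaim}, for all $\lambda>0$,
\[
\E[u(t,0)F_\lambda]=e^{-\lambda^2/(2\theta)}\,\fE_0e^{\lambda\beta\langle h,\nu\rangle}\ge e^{-V/(2\psi_*)}.
\]
On the other hand, $\|F_\lambda\|_{L^{p^*}(\bP)}=1$ and $F_\lambda\to0$ almost surely as $\lambda\to\infty$. So $F_\lambda\to0$ weakly in $L^{p^*}(\bP)$, and $u(t,0)$ cannot belong to $L^p(\bP)$.
\end{proof}

\section{Convergence of mollified and discrete partition functions}\label{sec:conv}

\subsection{A convergence criterion}

Assume $\rho H>1$. For each $N$, let $(\mu_N(s))_{s\le t}$ be a bounded, nonnegative, progressively measurable process with respect to a filtration $(\cG^N_s)$. Let $\xi^N$ be an independent centered Gaussian noise on $[0,t]$ with covariance kernel $k^N(r,s)$. We make the following assumptions, with constants independent of $N$.
\begin{enumerate}
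\item[(A1)] For every step function $\phi$, $\int_0^t\phi\mu_N\,\dd s$ converges in distribution to $\int_0^t\phi\,\dd L$ under $\fP_x$.
\item[(A2)] For some $a\in(1-H,\frac12]$, we have $\fE[\mu_N(r)\mid\cG_s^N]\le C(r-s)^{a-1}$ whenever $0\le s<r\le t$.
\item[(A3)] $|k^N(r,s)|\le Ck(r-s)$, and $k^N(r,s)\to k(r-s)$ uniformly on $\{|r-s|\ge\delta\}$ for each $\delta>0$.
\end{enumerate}
Set
\[
\cZ_N=\fE\exp\Big\{\beta\xi^N(\mu_N)-\frac{\beta^2}2k^N[\mu_N,\mu_N]\Big\}.
\]
By \eqref{e:g} and the definition of $L$, the assumptions hold with $a=\alpha$ for
\begin{equation}\label{e:example}
\mu_N(s)=\delta_{\e_N}(X_s),\qquad\xi^N=\xi(t-\cdot),\qquad\e_N\to0.
\end{equation}

\begin{proposition}\label{prop:conv}
Under \emph{(A1)--(A3)}, $\cZ_N\to u(t,x)$ in distribution. If $\xi^N=\xi(t-\cdot)$ for all $N$, the convergence holds in $L^1(\bP)$.
\end{proposition}

As in \cite{SWW}, we compare $\cZ_N$ with a finite-dimensional approximation. The difference is that we truncate a H\"older norm instead of the self-energy, and then use Khas'minskii's argument \cite{Kha}.

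\begin{proof}
Choose $\kappa\in(\max\{2-2H,a\},2a)$ and $b\in(\kappa-a,a)$. Then $0<b<\kappa<a+b<1$, and $k(s)\le C|s|^{-\kappa}$ for $|s|\le t$.

\emph{Step 1: truncation.} Successive conditioning in (A2) gives $\fE[\mu_N(I)^d]\le C_d|I|^{ad}$ for every interval $I$ and integer $d\ge1$. Take $d(a-b)>1$ and use a union bound over dyadic intervals. Every interval is covered by two dyadic intervals of comparable length. Therefore
\[
A=A_{N,K}:=\{\mu_N(I)\le K|I|^b\text{ for all intervals }I\}
\]
satisfies $\sup_N\fP(A^c)\to0$ as $K\to\infty$.

\emph{Step 2: exponential moments.} Fix a realization of $\mu_N'$ in $A'$, and let $V(r)=\int|r-v|^{-\kappa}\mu'_N(\dd v)$. If $I$ has length $\ell$, then $\int_I|r-v|^{-\kappa}\dd r\le C\ell(\ell+\operatorname{dist}(v,I))^{-\kappa}$. Grouping the points $v$ by their distance from $I$, we find
\[
\int_IV\,\dd r\le CK\ell\sum_{j\ge0}(2^j\ell)^{b-\kappa}\le CK\ell^{1+b-\kappa}.
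\]
Applying this to the intervals $[s+2^{-j-1}\ell,s+2^{-j}\ell]$ and summing over $j$ gives
\[
\sup_s\int_s^{s+\ell}(r-s)^{a-1}V(r)\,\dd r\le CK\ell^{a+b-\kappa}.
\]
Let $\lambda>0$. Expanding the exponential in time-ordered integrals and using (A2), we obtain
\[
\fE\Big[\exp\Big\{\lambda\int_s^{(s+\ell)\wedge t}V\mu_N\,\dd r\Big\}\,\Big|\,\cG_s^N\Big]\le\sum_{d\ge0}\big(C\lambda K\ell^{a+b-\kappa}\big)^d\le2,
\]
provided $\ell=\ell(\lambda,K)$ is small. Iterating over $\lceil t/\ell\rceil$ intervals yields
\begin{equation}\label{e:khas}
\sup_N\fE^{\otimes2}\big[\1_{A'}\,e^{\lambda\mE(\mu_N,\mu_N')}\big]<\infty\qquad\text{for all }\lambda,K>0.
\end{equation}

\emph{Step 3: averaging.} Let $\cZ_N^{(n)}$ be $\cZ_N$ with $\Pi_n\mu_N$ in place of $\mu_N$. We append $[A]$ when the expectation is restricted to $A$. Then
\begin{equation}\label{e:L2diff}
\E\big[(\cZ_N[A]-\cZ_N^{(n)}[A])^2\big]=\fE^{\otimes2}\big[\1_A\1_{A'}\big(e^{\beta^2E_0}-2e^{\beta^2E_1}+e^{\beta^2E_2}\big)\big],
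\end{equation}
where
\[
E_0=k^N[\mu_N,\mu'_N],\qquad E_1=k^N[\mu_N,\Pi_n\mu'_N],\qquad E_2=k^N[\Pi_n\mu_N,\Pi_n\mu'_N].
\]
By (A3) and \eqref{e:avg}, $|E_i|\le C\mE(\mu_N,\mu'_N)$. So \eqref{e:khas} shows that the integrands in \eqref{e:L2diff} are uniformly integrable in $(n,N)$.

For fixed $\delta$, (A3) gives $|k^N-k_\delta|\le Ck\1_{\{|r-s|\le\delta\}}+o(1)$ uniformly as $N\to\infty$. Since $k_\delta$ is Lipschitz, for $2\ell_n\le\delta$ we get
\[
\big|E_i-k_\delta[\mu_N,\mu_N']\big|\le C\mE_{2\delta}(\mu_N,\mu'_N)+\big(o(1)+C_\delta\ell_n\big)\,\mu_N([0,t])\,\mu'_N([0,t]).
\]
Together with (A2), this implies
\[
\limsup_{n\to\infty}\limsup_{N\to\infty}\fE^{\otimes2}|E_i-E_0|\le C\iint_{[0,t]^2}\1_{\{|r-s|\le2\delta\}}(rs)^{a-1}k(r-s)\,\dd r\dd s.
\]
The right side tends to $0$ with $\delta$, because $(rs)^{a-1}k(r-s)$ is integrable when $a+H>1$. Hence \eqref{e:L2diff} vanishes in the same iterated limit. Removing the restriction to $A$ costs at most $2\fP(A^c)$ in $L^1(\bP)$. Letting $K\to\infty$, we conclude that
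\begin{equation}\label{e:uniform}
\lim_{n\to\infty}\limsup_{N\to\infty}\E\big|\cZ_N-\cZ_N^{(n)}\big|=0.
\end{equation}

\emph{Step 4: identification of the limit.} Fix $n$. Let $v_N=(\mu_N(I))_{I\in\mathcal D_n}$, and let $\Sigma_N$ be the covariance matrix of $y_N=(\xi^N(\1_I)/\ell_n)_{I\in\mathcal D_n}$. Then $\cZ_N^{(n)}=F_N(y_N)$, where
\[
F_N(y)=\fE\exp\Big\{\beta\,y\cdot v_N-\frac{\beta^2}2\,v_N\cdot\Sigma_Nv_N\Big\}.
\]
By (A1), $v_N$ converges in distribution to the vector of increments of $L$. By (A3), $\Sigma_N$ converges to the corresponding matrix for $k$, whose entries are strictly positive. Thus $v\cdot\Sigma_Nv\ge c|v|^2$ for large $N$ and all vectors $v$ with nonnegative entries. It follows that $F_N$ converges locally uniformly.

Therefore $\cZ_N^{(n)}$ converges in distribution to $Z^{(n)}$, the unrestricted version of \eqref{e:Zdyadic}. If $\xi^N=\xi(t-\cdot)$, the convergence is almost sure. It then holds in $L^1$ by Scheff\'e's lemma, since all the means equal one.

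In view of \eqref{e:uniform}, it remains to show that $Z^{(n)}\to u(t,x)$ in $L^1$. Apply what has just been proved to the family \eqref{e:example}:
\[
\E|Z^{(n)}-Z^{(n')}|\le\limsup_{N\to\infty}\big(\E|\cZ_N^{(n)}-\cZ_N|+\E|\cZ_N-\cZ_N^{(n')}|\big).
\]
By \eqref{e:uniform}, $Z^{(n)}$ is a Cauchy sequence in $L^1$. As in the proof of Proposition \ref{prop:moment}, its limit satisfies \eqref{e:pf}, so it equals $u(t,x)$.
\end{proof}

\subsection{Proofs of the convergence theorems}

\begin{proof}[Proof of Theorem \ref{thm:moll}]
For the family \eqref{e:example} we have $\cZ_N=u_{\e_N}(t,x)$, and Proposition \ref{prop:conv} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pin}]
Take $t=1$ and $x=0$. Let $\cG_s^N=\sigma(\tau\cap[0,\lceil Ns\rceil])$, and set
\[
\mu_N(s)=\frac{g(1,0)}{q(N)}\1_{\{\lceil Ns\rceil\in\tau\}},\qquad\xi^N(s)=c_NN^{1-H}\omega_{\lceil Ns\rceil},\qquad c_N=\frac{q(N)\varphi(N)N^{1-\alpha}}{C_\alpha}.
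\]
Then $\cZ_N=\widehat Z_N^{\,\beta_N}$, and $c_N\to1$ by \eqref{e:doney}. For $s<r$, the integer $n=\lceil Nr\rceil-\lceil Ns\rceil$ satisfies $n+1\ge N(r-s)$. Since $\gamma(n)\sim n^{2H-2}$, (A3) follows. Fix $a\in(1-H,\alpha)$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give
\begin{equation}\label{e:potter}
\frac{q(n)}{q(N)}\le C\Big(\frac{n+1}N\Big)^{a-1}\le C(r-s)^{a-1}.
\end{equation}

For (A2), it now suffices to prove $\fP(l+n\in\tau\mid\tau\cap[0,l])\le Cq(n)$ for all $l,n\ge0$. This is trivial for $n=0$. If $n\ge1$ and the last renewal in $[0,l]$ is at $l-j$, the conditional probability equals
\[
\sum_{i=1}^n\frac{\fP(\tau_1=j+i)}{\fP(\tau_1>j)}\,q(n-i).
\]
The terms with $i\le n/2$ contribute at most $Cq(n)$, since $q$ is regularly varying and the weights sum to at most one. For $i>n/2$ the weight is at most $\fP(\tau_1=j+i)/\fP(\tau_1\ge j+i)\le C/n$, while $\sum_{i\le n}q(i)\le Cnq(n)$. Both bounds follow from Karamata's theorem. This proves (A2).

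Finally, let $\phi$ be a step function and $d\ge1$. With $s_0=0$, the renewal property gives
\[
\fE\Big(\int_0^1\phi\mu_N\,\dd s\Big)^d=d!\int_{0<s_1<\dots<s_d<1}\prod_{i=1}^d\phi(s_i)\,g(1,0)\,\frac{q(\lceil Ns_i\rceil-\lceil Ns_{i-1}\rceil)}{q(N)}\,\dd\boldsymbol s.
\]
By \eqref{e:doney}, \eqref{e:potter} and dominated convergence, this tends to
\[
d!\int_{0<s_1<\dots<s_d<1}\prod_{i=1}^d\phi(s_i)\,g(s_i-s_{i-1},0)\,\dd\boldsymbol s=\fE_0\Big(\int_0^1\phi\,\dd L\Big)^d,
\]
where the equality is Kac's moment formula. These moments determine the law by \eqref{e:Ltail}. So (A1) holds, and Proposition \ref{prop:conv} completes the proof.
\end{proof}

\appendix

\section{Miscellaneous results}\label{sec:app}

\begin{lemma}\label{lem:ld}
Let $\rho\in(1,2]$, and let $\phi$ be continuous and strictly positive on $[0,t]$. For every $x$,
\[
\lim_{y\to\infty}y^{-\rho}\log\fP_x\Big(\int\phi\,\dd\nu>y\Big)=-c_\rho\|\phi\|_{1/\alpha}^{-\rho}.
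\]
\end{lemma}

\begin{proof}
After reflecting $\phi$, we may replace $\nu$ by $\dd L$. Divide $[0,t]$ into intervals $J_1,\dots,J_n$ of length $\Delta=t/n$.

Let $Y_i=\Delta^{-\alpha}(L_{i\Delta}-L_{(i-1)\Delta})$. By H\"older's inequality,
\[
\int_0^t\phi\,\dd L\le\Big(\sum_i\Delta\max_{J_i}\phi^{1/\alpha}\Big)^\alpha\Big(\sum_iY_i^\rho\Big)^{1/\rho}.
\]
By \eqref{e:Lexp}, $\fE_x\exp\{c\sum_iY_i^\rho\}<\infty$ for every $c<c_\rho$. Markov's inequality gives the upper bound on letting $y\to\infty$, then $c\uparrow c_\rho$ and $n\to\infty$.

For the lower bound, let $f=\phi^{1/\alpha-1}/\int_0^t\phi^{1/\alpha}$, so that $\int f\phi=1$ and $\|f\|_\rho=\|\phi\|_{1/\alpha}^{-1}$. Put $d_i=\int_{J_i}f$ and $a_i=y(d_1+\dots+d_i)$, with $a_0=0$. For $\e\in(0,\frac12)$, consider the event
\[
F=\{\sigma_0\le\e t\}\cap\bigcap_{i=1}^n\big\{(1-2\e)\Delta<\sigma_{a_i}-\sigma_{a_{i-1}}\le(1-\e)\Delta\big\}.
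\]
By independence, \eqref{e:Ltail} and Jensen's inequality,
\[
\lim_{y\to\infty}y^{-\rho}\log\fP_x(F)=-c_\rho(1-\e)^{1-\rho}\sum_id_i^\rho\Delta^{1-\rho}\ge-c_\rho(1-\e)^{1-\rho}\|f\|_\rho^\rho.
\]
On $F$ we have $\sigma_{a_n}\le t$ and $|\sigma_{a_i}-i\Delta|\le2\e t$ for all $i$. The local time gains $yd_i$ on $[\sigma_{a_{i-1}},\sigma_{a_i}]$. Writing $w_\phi$ for the modulus of continuity of $\phi$, we obtain on $F$
\[
\int_0^t\phi\,\dd L\ge y\big(1-\|f\|_1\,w_\phi(\Delta+2\e t)\big).
\]
The lower bound follows on letting $n\to\infty$ and $\e\to0$.
\end{proof}

\begin{lemma}\label{lem:Q}
Suppose $\rho H>1$. For every $\delta>0$ and every $x$, the variable $Q_\delta$ in \eqref{e:Q} satisfies
\[
\limsup_{r\to\infty}r^{-\rho/2}\log\fP_x(Q_\delta>r)\le-\theta(t).
\]
\end{lemma}

\begin{proof}
For a nonzero finite positive measure $\mu$ on $[0,t]$, set
\[
\phi_\mu(s)=k_\delta[\mu,\mu]^{-1/2}\int k_\delta(s-v)\,\mu(\dd v).
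\]
If $f\ge0$ and $\|f\|_\rho=1$, the Cauchy--Schwarz inequality and $k_\delta\le k$ give $\int\phi_\mu f\le k_\delta[f,f]^{1/2}\le\Lambda_t^{1/2}$. Hence $\|\phi_\mu\|_{1/\alpha}\le\Lambda_t^{1/2}$.

The kernel $k_\delta$ is Lipschitz and bounded away from zero on $[-t,t]$. So the functions $\phi_\mu$ are uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, for each $\e>0$ finitely many of them, say $\phi_1,\dots,\phi_N$, form an $\e$-net in the supremum norm. When $\nu\ne0$,
\[
\frac{\sqrt{2Q_\delta}}\beta=\int\phi_\nu\,\dd\nu\le\max_{i\le N}\int(\phi_i+\e)\,\dd\nu.
\]
Since $\|\phi_i+\e\|_{1/\alpha}\le\Lambda_t^{1/2}+\e t^\alpha$, the result follows from Lemma \ref{lem:ld} and a union bound, on letting $\e\to0$.
\end{proof}

\end{document}
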